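\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bo}{\overline\omega}
\newcommand{\bu}{\overline u}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{2D Smagorinsky type models as limits of stochastic PDEs: zero viscosity, arbitrary growth and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli, Luo and Luongo derived Smagorinsky type models from 2D vorticity equations with nonlinear transport noise, for a fixed positive viscosity and a noise modulation of at most linear growth. We remove both restrictions: the limit equation is the same for every continuous modulation, every $L^2$ initial vorticity and every convergent sequence of viscosities, zero included. For the Smagorinsky nonlinearity the convergence is strong even without viscosity. We also find the exact order of the error at positive viscosity, and the optimal exponent, uniformly in the viscosity, for the Smagorinsky model with annular noise.
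\end{abstract}

\textbf{Keywords:} Smagorinsky model, transport noise, scaling limit, entropy solution, compensated compactness

\textbf{MSC (2020):} 60H15, 35K65, 76F65

\section{Introduction}

Transport noise acting on smaller and smaller scales produces an eddy viscosity in the limit. This was shown by Galeati \cite{Gal} for passive scalars and by Flandoli, Galeati and Luo \cite{FGL1} for the 2D Euler equations. Rates in negative Sobolev norms were obtained in \cite{FGL2}. Convergence in strong norms is known in the presence of molecular diffusion \cite{Agr}, and without it for rough Kraichnan noise \cite{LT}; see also \cite{GLP} for the regularizing effect of such noise. In these works the noise is linear in the solution and the eddy viscosity is constant.

Flandoli, Luo and Luongo \cite{FLL} obtained an eddy viscosity which depends on the solution. They start from
\begin{equation}\label{strat}
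d\omega+(u\cdot\nabla\omega-\nu\Delta\omega)\,dt=-\sum_k\theta_k\,\sigma_k\cdot\nabla f(\omega)\circ dW^k
\end{equation}
on the torus, $u$ being the velocity associated with the vorticity $\omega$, and arrive at
\begin{equation}\label{smag}
\partial_t\bo+\bu\cdot\nabla\bo=\nu\Delta\bo+\Delta g(\bo),\qquad g(\xi)=\frac14\int_0^\xi f'(\eta)^2\,d\eta .
\end{equation}
The Smagorinsky model in vorticity form \cite{CJM} corresponds to
\begin{equation}\label{power}
f(\xi)=c_0|\xi|^{1/2}\xi,\qquad c_0>0 .
\end{equation}
Their main result \cite[Theorem 5]{FLL} assumes that $\nu>0$ is fixed, that $|f'(\xi)|\lesssim1+|\xi|$ and that $\|\theta\|_{\ell^\infty}\to0$. It gives convergence in law in $C([0,T];H^-)\cap L^2(0,T;H^{1-})$, with no rate. We know of no other result on this limit for nonlinear $f$.

The restriction on $\nu$ is the serious one, since large eddy models are meant for flows in which molecular viscosity is negligible. The viscous term is also the only source of compactness in \cite{FLL}, and $g(\omega)$ is not weakly continuous. We prove the following.
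\begin{itemize}
\item The limit equation is \eqref{smag} for every $f\in C^1(\R)$, every $\omega_0\in L^2$ and every sequence of viscosities $\nu_N\to\nu\ge0$. The convergence is strong in $L^2$ if $\nu>0$ or if $f$ is affine on no interval (Theorem \ref{main}).
\item For $\nu>0$ the $L^2$ error is of exact order $(\sum_k\theta_k^2/|k|^2)^{1/2}$ (Theorem \ref{rate}).
\item For \eqref{power}, bounded data and noise on the modes $N\le|k|\le2N$, the $H^{-1}$ error is at most $N^{-1+o(1)}$ uniformly in $\nu\in[0,1]$. The exponent is optimal (Theorem \ref{rate0}).
\end{itemize}

The main tool is a compensated compactness argument in the spirit of Tartar \cite{Tar} and of the interaction estimates of Golse and Perthame \cite{GP}. For noise which is constant in space, regularization by a nonlinear stochastic flux was proved by Gess and Souganidis \cite{GS}. Here the noise oscillates, and the point is an estimate which is uniform over all noise coefficients (Lemma \ref{resolvent}). The Markov operator in that lemma governs the energy spectrum of the linear equation \cite{Gal,LTZ}. Entropy solutions for conservative noise are studied in \cite{DG}. Our rates come from the $H^{-1}$ method, used for uniqueness in \cite{FLL} and, with Kraichnan noise, in \cite{CM}.

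Section \ref{heur} explains the mechanism and Section \ref{setting} contains the statements. Solutions are constructed in Section \ref{exist}, the scaling limit is proved in Section \ref{limit}, and the rates in Section \ref{rates}.

\section{The heuristic idea}\label{heur}

Let $\nu=0$. For linear $f$ and smooth noise, $\omega$ is only rearranged. It develops fine oscillations, and these survive in the limit as a nontrivial Young measure \cite{BFLT}. For nonlinear $f$, such oscillations could change the weak limit of $g(\omega)$.

However, in \eqref{strat} the level set $\{\omega=\xi\}$ is moved by the noise multiplied by $f'(\xi)$. Consider points on two levels $\xi>\eta$, and put $a=f'(\xi)$, $b=f'(\eta)$. Ignoring $u$, their separation $z$ has generator
\[
\tfrac14(a^2+b^2)\Delta-ab\,Q(z):\nabla^2,
\]
where the covariance $Q$ of the noise has operator norm at most $1/2$. The ellipticity constant is at least $\frac14(|a|-|b|)^2$, whatever the noise. The correlation of the sets $\{\omega>\xi\}$ and $\{\omega<\eta\}$ vanishes at $z=0$, and ellipticity should keep it small near $z=0$. Thus $\omega$ can oscillate only within intervals on which $f'$ is constant. On these intervals $g$ is affine, so the oscillations do no harm.

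\section{Functional Setting and Main Results}\label{setting}

Let $\T^2=\R^2/\Z^2$ and $\Z_0^2=\Z^2\setminus\{0\}$. We write $\|\cdot\|_p$ for the $L^p(\T^2)$ norm, $\|\cdot\|=\|\cdot\|_2$, $\la\cdot,\cdot\ra$ for the $L^2$ pairing and $\la h\ra=\la h,1\ra$. The heat semigroup is $P_r=e^{r\Delta}$, with kernel $p_r$, and $T_R\xi=\max(-R,\min(\xi,R))$. A real even function on $\Z^2_0$ is identified with the corresponding Fourier multiplier, which annihilates constants. Thus $\lambda(j)=4\pi^2|j|^2$ stands for $-\Delta$. We set $\|h\|_{-1}^2=\la h,\lambda^{-1}h\ra$ and $K[h]=-\nabla^\perp\lambda^{-1}h$, so that $\|K[h]\|=\|h\|_{-1}$. For $h$ of zero mean and $2\le p<\infty$ we use the standard inequalities
\begin{equation}\label{std}
\|h\|_4^2\le C\|h\|\|\nabla h\|,\quad \|h\|_p\le C\sqrt p\,\|\nabla h\|,\quad \|\nabla K[h]\|_p\le Cp\|h\|_p .
\end{equation}

The noise is that of \cite{FLL}. For $k\in\Z_0^2$ let $\sigma_k=k^\perp e_k/|k|$, where $e_k=\sqrt2\cos(2\pi k\cdot x)$ on one half of $\Z_0^2$ and $e_k=\sqrt2\sin(2\pi k\cdot x)$ on the opposite half. The $W^k$ are independent real Brownian motions. We always assume that $\sum_k\theta_k^2=1$ and that $\theta_k$ depends only on $|k|$. Then
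\begin{equation}\label{cov}
\sum_k\theta_k^2\,\sigma_k(x)\otimes\sigma_k(y)=\sum_k\theta_k^2\frac{k^\perp\otimes k^\perp}{|k|^2}e^{2\pi ik\cdot(x-y)},
\end{equation}
which equals $\frac12I_2$ for $x=y$. Define
\[
\eps(\theta)=\Big(\sum_k\frac{\theta_k^2}{|k|^2}\Big)^{1/2}.
\]
Note that $\eps(\theta^N)\to0$ if and only if $\theta^N_k\to0$ for each $k$. Splitting the sum at $|k|=1/\|\theta\|_{\ell^\infty}$ gives $\eps(\theta)^2\le C\|\theta\|_{\ell^\infty}^2\log(e/\|\theta\|_{\ell^\infty})$.

Throughout, $T>0$, $\nu\ge0$, $f\in C^1(\R)$ with $f(0)=0$, and $\omega_0\in L^2$ has zero mean. The It\^o form of \eqref{strat} is
\begin{equation}\label{ito}
d\omega=\big(\nu\Delta\omega+\Delta g(\omega)-u\cdot\nabla\omega\big)dt-\sum_k\theta_k\dv(\sigma_kf(\omega))\,dW^k,\quad u=K[\omega].
\end{equation}
For $S\in C^2(\R)$ with bounded derivative, let $f_S(\xi)=\int_0^\xi S'f'$ and $g_S(\xi)=\int_0^\xi S'g'$. For $\phi\in C^\infty(\T^2)$ put
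\begin{align*}
\mu^S_t(\phi)={}&\la S(\omega_0)-S(\omega_t),\phi\ra+\sum_k\theta_k\int_0^t\la f_S(\omega),\sigma_k\cdot\nabla\phi\ra\,dW^k\\
&+\int_0^t\big(\la\nu S(\omega)+g_S(\omega),\Delta\phi\ra+\la S(\omega),u\cdot\nabla\phi\ra\big)ds .
\end{align*}
Since $f_S(\xi)^2\le4\|S'\|_\infty^2\,\xi g(\xi)$, all terms make sense in the following class.

\begin{definition}\label{def}
An \emph{entropy solution} of \eqref{ito} consists of a filtered probability space satisfying the usual conditions, Brownian motions $W^k$ on it, and a progressively measurable process $\omega$ with weakly continuous paths in $L^2$, such that:
\begin{enumerate}
\item $\sup_t\|\omega_t\|\le\|\omega_0\|$ a.s., $\E\int_0^T\|g(\omega)\|_1dt<\infty$, and $\omega\in L^2(0,T;H^1)$ a.s.\ if $\nu>0$;
\item \eqref{ito} holds weakly, that is, $\mu^S(\phi)\equiv0$ for $S(\xi)=\xi$ and every $\phi$;
\item for every convex $S\in C^2$ with $S''$ compactly supported, and all nonnegative $\phi\in C^\infty(\T^2)$ and $\zeta\in C_c^\infty([0,T))$, almost surely
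\begin{equation}\label{entropy}
-\int_0^T\zeta'(t)\mu^S_t(\phi)\,dt\ge\nu\int_0^T\zeta(t)\la S''(\omega)|\nabla\omega|^2,\phi\ra\,dt ,
\end{equation}
the right-hand side being $0$ if $\nu=0$.
\end{enumerate}
\end{definition}

The following nondegeneracy condition is needed only for some of the statements:
\begin{equation}\tag{ND}
\nu>0,\quad\text{or}\quad f'\text{ is constant on no nontrivial interval.}
\end{equation}

\begin{theorem}\label{existence}
Under \emph{(ND)}, equation \eqref{ito} has an entropy solution for every $\theta$ and every $\omega_0$.
\end{theorem}

Let $g^*(\xi)=g(|\xi|)-g(-|\xi|)$.

\begin{definition}
A \emph{weak solution} of \eqref{smag} is a weakly continuous map $\bo:[0,T]\to L^2$ with $\bo_0=\omega_0$ and $g(\bo)\in L^1((0,T)\times\T^2)$, which solves \eqref{smag} in distributions with $\bu=K[\bo]$. It is \emph{admissible} if $|\bo|g^*(\bo)\in L^1((s,T)\times\T^2)$ for every $s>0$ and, when $\nu=0$, $\sup_t\|\bo_t\|_\infty\le\|\omega_0\|_\infty\in[0,\infty]$.
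\end{definition}

We say that (U) holds if at least one of the following is true:
\begin{itemize}
\item[(Ua)] $\nu>0$;
\item[(Ub)] $\omega_0\in L^\infty$;
\item[(Uc)] $\liminf_{|\xi|\to\infty}|f'(\xi)|>0$, and $|g(-\xi)|\le C(1+|g(\xi)|)$ for all $\xi$.
\end{itemize}
The nonlinearity \eqref{power} satisfies (ND) and (Uc) for all $\nu\ge0$.

\begin{theorem}\label{main}
Let $f\in C^1(\R)$, $\omega_0\in L^2$ and $0\le\nu_N\to\nu<\infty$. Let $\omega^N$ be any entropy solution of \eqref{ito} with parameters $(\nu_N,\theta^N)$. Assume either that $\|\theta^N\|_{\ell^\infty}\to0$, or that \emph{(ND)} holds for $(f,\nu)$ and $\eps(\theta^N)\to0$.
\begin{enumerate}
\item[\rm(i)] The laws of $\omega^N$ are tight on $C([0,T];H^{-s})$ for every $s>0$, and every limit point is concentrated on weak solutions of \eqref{smag}.
\item[\rm(ii)] Under \emph{(U)}, equation \eqref{smag} has exactly one admissible solution $\bo$, and $\E\sup_t\|\omega^N_t-\bo_t\|_{H^{-s}}^2\to0$ for every $s>0$.
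\item[\rm(iii)] Under \emph{(ND)}, every subsequence converging in law in \emph{(i)} also converges in law in $L^2(0,T;L^2)$. Under \emph{(ND)} and \emph{(U)}, $\E\int_0^T\|\omega^N-\bo\|^2dt\to0$.
\item[\rm(iv)] If $\nu>0$, then for every $s<1$
\[
\E\sup_t\|\omega^N_t-\bo_t\|^2+\E\int_0^T\|\omega^N-\bo\|_{H^s}^2\,dt\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (U) serves only for the uniqueness of the limit. For $f=0$ and $\nu=0$, that is the uniqueness problem for the Euler equations with $L^2$ vorticity. Condition (ND) cannot be dropped from (iii). Indeed, for $f(\xi)=\xi$, $\nu_N=0$, bounded $\omega_0\neq0$ and finitely supported $\theta^N$, the solution is transported by a measure preserving flow \cite{BFM}. Hence $\|\omega^N_t\|$ is constant, while $\|\bo_t\|$ decreases.
\end{remark}

In the next two theorems $\omega$ is any entropy solution of \eqref{ito}, and $\bo$ is the admissible solution of \eqref{smag} with the same $\nu$ and $\omega_0$.

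\begin{theorem}\label{rate}
Let $f\in C^1(\R)$ and $\Psi(\xi)=\int_0^\xi g$.
\begin{enumerate}
\item[\rm(i)] If $\nu>0$ and $\Psi(\omega_0)\in L^1$, then, with an absolute constant $C$,
\[
\E\sup_t\|\omega_t-\bo_t\|_{-1}^2+\nu\,\E\int_0^T\|\omega-\bo\|^2dt\le\frac C\nu\,e^{CT\|\omega_0\|^2/\nu}\|\Psi(\omega_0)\|_1\,\eps(\theta)^2 .
\]
\item[\rm(ii)] If $\nu>0$ or $\omega_0\in L^\infty$, and $f(\omega_0)$ is not a.e.\ constant, then
\[
\E\int_0^T\|\omega-\bo\|^2dt\ge c\,\eps(\theta)^2,
\]
with $c>0$ depending only on $f,\omega_0,\nu,T$.
\end{enumerate}
\end{theorem}

In the setting of (ii), the condition $\eps(\theta^N)\to0$ is therefore necessary for strong convergence. For \eqref{power}, the assumption on $\omega_0$ in (i) reads $\omega_0\in L^3$.

\begin{theorem}\label{rate0}
Let $f$ be given by \eqref{power}, and let $\theta_k=c_N|k|^{-\gamma}1_{\{N\le|k|\le2N\}}$, where $\gamma\in\R$, $N\ge2$ is an integer and $c_N$ is the normalizing constant. Let $L\ge1$. For all $\nu\in[0,1]$ and $\|\omega_0\|_\infty\le L$,
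\[
\sup_t\E\|\omega_t-\bo_t\|_{-1}^2+\E\int_0^T\|\omega-\bo\|_4^4\,dt\le CN^{-2}e^{C(\log N)^{2/3}} .
\]
For $\omega_0=\cos(2\pi Nx_1)$ one has $\sup_t\E\|\omega_t-\bo_t\|_{-1}^2\ge cN^{-2}$. The constants $C,c>0$ depend only on $c_0,\gamma,L,T$.
\end{theorem}

We do not know whether the factor $e^{C(\log N)^{2/3}}$ can be removed, and we obtain no rate at $\nu=0$ for general $f$ and $\theta$. Uniqueness for \eqref{ito} is neither used nor claimed.

\subsection{Preparatory results}

For a bounded function $\varphi$ on $\Z_0^2$ set
\[
(\M\varphi)(j)=2\sum_{k\ne-j}\theta_k^2\,s(k,j)\,\varphi(j+k),\qquad s(k,j)=\frac{(k^\perp\cdot j)^2}{|k|^2|j|^2}.
\]
By \eqref{cov}, $\M1=1$, so $\M$ is a Markov operator. It preserves even functions. If $\varphi$ is even and $|\varphi|\lesssim|j|^{-2}$, then \eqref{cov} and Plancherel's identity give, for $h_1,h_2\in L^2$,
\begin{equation}\label{bracket}
\sum_k\theta_k^2\la\dv(\sigma_kh_1),\varphi\dv(\sigma_kh_2)\ra=\tfrac12\la h_1,(\lambda\M\varphi)h_2\ra .
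\end{equation}
In particular
\begin{gather*}
\Q(h):=\sum_k\theta_k^2\|\dv(\sigma_kh)\|_{-1}^2=\sum_{j\ne0}m(j)|\hat h(j)|^2,\\
m(j)=\tfrac12\lambda(j)\,\M(\lambda^{-1})(j)=\sum_{k\neq-j}\theta_k^2\frac{(k^\perp\cdot j)^2}{|k|^2|j+k|^2}.
\end{gather*}
We claim that
\begin{equation}\label{m}
\tfrac18\eps(\theta)^2\le m(j)\le\min\{1,\eps(\theta)^2|j|^2\}.
\end{equation}
The upper bounds follow from $|k^\perp\cdot j|\le|j+k|\min(|k|,|j|)$. The lower bound follows from $|j+k|\le2|j||k|$ and the symmetry $k\mapsto k^\perp$.

The next lemma is the form in which we use the ellipticity described in Section \ref{heur}.

\begin{lemma}\label{resolvent}
For every $\rho\in(0,1)$ there is $C_\rho$, independent of $\theta$, such that
\[
\sum_{n\ge0}\rho^n\,\M^n(|\cdot|^{-2})(j)\le C_\rho|j|^{-2}\qquad\text{for all }j\in\Z_0^2 .
\]
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1/2)$ such that $q=(1-\delta)^{-2}+2\delta<1/\rho$. Let
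\[
\mathcal E=\Big\{t>0:\sum_{\delta t\le|k|\le2t/\delta}\theta_k^2>\delta\Big\},\qquad
V(t)=\exp\Big(-2\int_{[1,t]\setminus\mathcal E}\frac{dt'}{t'}\Big),\quad t\ge1 .
\]
By Fubini's theorem and Markov's inequality, $\int_{\mathcal E}dt/t\le\delta^{-1}\log(2/\delta^2)$. Hence $V$ is nonincreasing, $t^2V(t)$ is nondecreasing, and $t^{-2}\le V(t)\le C_\delta t^{-2}$. It suffices to prove that $\M V\le qV$, where $V(j)$ means $V(|j|)$.

Fix $j$ and put $t=|j|$. We have
\begin{equation}\label{two}
\frac{V(j+k)}{V(j)}\le\max\Big\{1,\frac{t^2}{|j+k|^2}\Big\},\qquad s(k,j)\le\min\Big\{1,\frac{|j+k|^2}{t^2}\Big\}.
\end{equation}
Suppose first that $\sum_{\delta t\le|k|\le2t}\theta_k^2\le\delta$. By \eqref{two}, these $k$ contribute at most $2\delta$ to $\M V(j)/V(j)$. All other $k$ satisfy $|j+k|\ge(1-\delta)t$, and contribute at most $(1-\delta)^{-2}$.

In the opposite case $[\delta t,t]\subset\mathcal E$, so $V$ is constant on $[\max(1,\delta t),t]$. The $k$ with $|j+k|\ge\delta t$ then contribute at most $1$. For the others, $V(j+k)\le V(j)\,\delta^2t^2/|j+k|^2$, so they contribute at most $2\delta^2$ by the second bound in \eqref{two}.
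\end{proof}

\section{Existence of solutions}\label{exist}

The estimates of this section are uniform in $\theta$. They give both Theorem \ref{existence} and the compactness needed for Theorem \ref{main}.

\subsection{A priori estimates}

Let $\omega$ be an entropy solution. Take $\phi=1$ in \eqref{entropy}. Almost surely, for $s=0$ and for a.e.\ $s>0$, and for all $t>s$,
\begin{equation}\label{casimir}
\la S(\omega_t)\ra+\nu\int_s^t\la S''(\omega)|\nabla\omega|^2\ra\le\la S(\omega_s)\ra .
\end{equation}
All $t$ are allowed by weak lower semicontinuity. By monotone approximation, \eqref{casimir} extends to $S=\Psi$ and to $S=(|\xi|-R)_+^2$. In particular
\begin{equation}\label{tau}
\|(|\omega_t|-R)_+\|\le\tau_R:=\|(|\omega_0|-R)_+\|,\qquad\|\omega_t\|_\infty\le\|\omega_0\|_\infty ,
\end{equation}
and $\tau_R\to0$ as $R\to\infty$.

\begin{lemma}\label{bounded}
If $\nu\ge\nu_0>0$, then $\|\omega_t\|_\infty\le C(\nu_0,T)\|\omega_0\|/t$ almost surely.
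\end{lemma}

\begin{proof}
This is De Giorgi's iteration. Let
\[
A_i=(|\omega|-R(1-2^{-i}))_+,\qquad t_i=t(1-2^{-i}),\qquad U_i=\int_{t_i}^T\|A_i\|^2 .
\]
Averaging \eqref{casimir} over $s\in(t_i,t_{i+1})$ bounds both $\sup_{[t_{i+1},T]}\|A_i\|^2$ and $\nu\int_{t_{i+1}}^T\|\nabla A_i\|^2$ by $2^{i+1}U_i/t$. Ladyzhenskaya's inequality and $A_{i+1}\le2^{i+1}A_i^2/R$ then give $U_{i+1}\le C16^i(Rt)^{-2}U_i^2$. Since $U_0\le T\|\omega_0\|^2$, we get $U_i\to0$ for $R=C'\|\omega_0\|/t$ with $C'$ large.
\end{proof}

Let $\mathcal S$ be the set of $S\in C^2(\R)$ such that $S'$ has compact support. Put
\[
\cN(S)=|S(0)|+|S'(0)|\tau_0+\int_\R|S''(\xi)|\tau_{|\xi|}\,d\xi,\qquad[\varphi]=\sup_j|j|^{3/2}|\varphi(j)| .
\]

\begin{lemma}\label{twopoint}
Let $S_1,S_2\in\mathcal S$ and
\[
A_i=S_i(\omega),\qquad F_i=f_{S_i}(\omega),\qquad G_i=\nu S_i(\omega)+g_{S_i}(\omega).
\]
If $\varphi$ is even and $|\varphi|\lesssim|j|^{-2}$, then
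\begin{multline*}
\Big|\E\int_0^T\Big(\la G_1,\lambda\varphi A_2\ra+\la A_1,\lambda\varphi G_2\ra-\tfrac12\la F_1,(\lambda\M\varphi)F_2\ra\Big)dt\Big|\\
\le C[\varphi]\,\cN(S_1)\,\cN(S_2),
\end{multline*}
where $C$ depends only on $T$ and $\|\omega_0\|$.
\end{lemma}

\begin{proof}
For convex $S$, \eqref{entropy} says that $\mu^S$ agrees for a.e.\ $t$ with a c\`adl\`ag nondecreasing process of nonnegative measures on $\T^2$. This process is adapted because the filtration is right-continuous.

Write $S\in\mathcal S$ as $S_+-S_-$ plus an affine function, where $S_\pm''=(S'')_\pm$ and $S_\pm(0)=S_\pm'(0)=0$. Then
\[
0\le S_+(\eta)+S_-(\eta)\le\int_\R|S''(\xi)|(|\eta|-|\xi|)_+\,d\xi .
\]
By \eqref{tau}, $\|S(\omega_t)\|\le\cN(S)$. Moreover $\mu^S=\mu^{S_+}-\mu^{S_-}$ has total variation on $[0,T]\times\T^2$ at most $\la S_+(\omega_0)+S_-(\omega_0)\ra\le\cN(S)$. So, after a change on a null set of times, the Fourier coefficients of $A_i$ are c\`adl\`ag semimartingales, $\|A_i\|\le\cN(S_i)$ at all times, and
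\[
dA_i=\big(\Delta G_i-\dv(uA_i)\big)dt-\sum_k\theta_k\dv(\sigma_kF_i)\,dW^k-d\mu^{S_i}.
\]

Suppose that $\varphi$ has finite support, and apply the product rule to $\la A_1,\varphi A_2\ra$. The stochastic integrals have mean zero, since $A_i$ and $F_i$ are bounded. By \eqref{bracket}, the terms $\Delta G_i$ and the continuous covariation give minus the integral in the statement. The remaining terms are:
\begin{itemize}
\item the values of $\la A_1,\varphi A_2\ra$ at times $0$ and $T$;
\item the time integrals of $\la uA_1,\nabla\varphi A_2\ra$ and $\la uA_2,\nabla\varphi A_1\ra$;
\item the integrals of $\varphi A_2(t)$ against $d\mu^{S_1}$ and of $\varphi A_1(t-)$ against $d\mu^{S_2}$, which include the jumps.
\end{itemize}
Each is at most $C[\varphi]\cN(S_1)\cN(S_2)$, because $\|u\|_4\le C\|\omega_0\|$ and
\[
\|\varphi h\|_\infty+\|\nabla\varphi h\|_4\le C\|\varphi h\|_{H^{3/2}}\le C[\varphi]\|h\| .
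\]
For general $\varphi$, use $\varphi_n=\varphi1_{\{|j|\le n\}}$. The multipliers $\lambda\varphi_n$ and $\lambda\M\varphi_n$ converge pointwise and are uniformly bounded, the latter by \eqref{m}.
\end{proof}

For $\ell\in(0,\infty]$ let $f^\ell(\xi)=\int_0^\xi T_\ell(f')$, and let $g^\ell$ be the corresponding function $g$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{fg}
|g_S-g^\ell_S|\le\|S'\|_\infty|g-g^\ell|,\qquad|f_S-f^\ell_S|^2\le4\|S'\|_\infty^2\,|\xi|\,|g-g^\ell| .
\end{equation}
The next lemma replaces any growth assumption on $f$.

\begin{lemma}\label{tails}
For $R\ge2\|\omega_0\|+3$,
\[
\E\int_0^T\|g(\omega)-g(T_R\omega)\|_1\,dt\le C\tau_{R-1}.
\]
The constant depends only on $T$, $\|\omega_0\|$, and upper bounds for $\nu$ and for $|f'|$ on $\{|\xi|\le2\|\omega_0\|+2\}$. Consequently
\begin{equation}\label{kappa}
\E\int_0^T\|g(\omega)-g^\ell(\omega)\|_1\,dt\le\kappa(\ell),\qquad\lim_{\ell\to\infty}\kappa(\ell)=0 .
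\end{equation}
The function $\kappa$ is the same for all $\theta$, for $\nu$ in a bounded set, and for all the truncations of $f$.
\end{lemma}

\begin{proof}
Let $L=2\|\omega_0\|+1$. Fix $S_2\in\mathcal S$ with $1_{[-L,L]}\le S_2\le1_{[-L-1,L+1]}$. By Chebyshev's inequality, $\la A_2\ra\ge3/4$. For $R'>R$ take $S_1\in\mathcal S$ with
\[
S_1(0)=0,\qquad1_{[R,R']}\le S_1'\le1_{[R-1,R'+1]},\qquad\int|S_1''|=2 .
\]
Then $\cN(S_1)\le2\tau_{R-1}$.

Apply Lemma \ref{twopoint} with $\varphi=\lambda^{-1}$. Since $G_1A_2=0$, the first term equals $-\la G_1\ra\la A_2\ra$. The second is at most $\|A_1\|\|G_2\|\le C\tau_{R-1}$ in absolute value. For the third, use \eqref{bracket}, the boundedness of $\nabla\lambda^{-1}\dv$ on $L^4$, and the inequality $F_1^2\le4A_1G_1$. They bound it by
\[
C\|F_1\|_{4/3}\|F_2\|_4\le C\|A_1\|^{1/2}\la G_1\ra^{1/2}.
\]
Thus the finite number $X=\E\int_0^T\la G_1\ra dt$ satisfies $X\le C\tau_{R-1}+C(\tau_{R-1}X)^{1/2}$, so $X\le C\tau_{R-1}$. Now $G_1\ge(g(\min(\omega,R'))-g(R))_+$. Let $R'\to\infty$, and treat negative values in the same way.

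Finally, $|g-g^\ell|\le|g-g\circ T_R|$ when $\ell\ge\max_{[-R,R]}|f'|$. This gives \eqref{kappa}.
\end{proof}

\subsection{Compactness}

In this subsection $\omega^n$ is an entropy solution with data $(f^{\ell_n},\nu_n,\theta^n,\omega_0)$. We assume that $\nu_n\to\nu$ and $\ell_n\to\infty$, the value $\ell_n=\infty$ being allowed. The $\theta^n$ are arbitrary.

\begin{lemma}\label{tight}
The laws of $\omega^n$ are tight on $C([0,T];H^{-s})$ for every $s>0$.
\end{lemma}

\begin{proof}
The paths lie in a fixed ball of $L^2$, which is compact in $H^{-s}$. It is therefore enough to show that each process $\la\omega^n,e_j\ra$ is equicontinuous in probability. In its equation, replace $f^{\ell_n},g^{\ell_n}$ by $f^\ell,g^\ell$. The resulting process has drift and quadratic variation density bounded by a constant $C_{j,\ell}$. By \eqref{fg}, \eqref{kappa} and Doob's inequality, the supremum of the error has expectation at most $C_j(\kappa(\ell)+\kappa(\ell)^{1/2})$ for large $n$.
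\end{proof}

Let $Z\subset\R^2$ be the diagonal if $\nu>0$. If $\nu=0$, let $Z$ be the set of pairs $(\xi,\eta)$ such that $f'$ is constant between $\xi$ and $\eta$. Condition (ND) says that $Z$ is the diagonal.

\begin{lemma}\label{osc}
Let $\Theta\ge0$ be a continuous function on $\R^2$ which vanishes on $Z$ and grows at most linearly. Then
\[
\lim_{r\to0}\limsup_{n\to\infty}\E\int_0^T\!\!\iint p_r(x-y)\,\Theta(\omega^n_t(x),\omega^n_t(y))\,dx\,dy\,dt=0 .
\]
\end{lemma}

\begin{proof}
Let $\pi_{n,r}$ be the image of $\mathbb P\otimes dt\otimes p_r(x-y)dxdy$ under $(\omega^n_t(x),\omega^n_t(y))$. These measures are symmetric and have uniformly bounded mass and second moments.

Fix $\xi>\eta$, put $a=f'(\xi)$ and $b=f'(\eta)$, and suppose that $\nu>0$ or $|a|\ne|b|$. We claim that
\begin{equation}\label{quadrant}
\lim_{r\to0}\limsup_{n\to\infty}\pi_{n,r}\big([\xi,\infty)\times(-\infty,\eta]\big)=0 .
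\end{equation}
Set $d_n=2\nu_n+(a^2+b^2)/4$ and $\rho_n=ab/(2d_n)$. For large $n$ we have $d_n\ge d>0$ and $|\rho_n|\le\rho<1$. Let $\M$ be the operator associated with $\theta^n$, and define
\[
\varphi=\sum_{i\ge0}\rho_n^i\M^i\varphi^0,\qquad\varphi^0=\frac{1-e^{-r\lambda}}\lambda\le\min\{r,|j|^{-2}\}.
\]
The Markov property of $\M$ and Lemma \ref{resolvent} give $|\varphi|\le C\min\{r,|j|^{-2}\}$. Therefore
\begin{equation}\label{phi}
[\varphi]\le Cr^{1/4},\qquad|\lambda\varphi|+|\lambda\M\varphi|\le C,\qquad\lambda(\varphi-\rho_n\M\varphi)=1-e^{-r\lambda},
\end{equation}
with $C$ independent of $n$ and $r$.

For $0<h<(\xi-\eta)/2$, choose $S_1\in\mathcal S$ increasing from $0$ to $1$ on $[\xi-h,\xi]$, and $S_2\in\mathcal S$ decreasing from $1$ to $0$ on $[\eta,\eta+h]$. Both are constant on either side of these intervals, so $A_1A_2=0$. Let $\delta(h)$ bound the oscillations of $f'$ and $g'$ on the two intervals; we can take $\delta(h)\to0$ as $h\to0$. For large $n$, up to additive constants and errors bounded pointwise by $\delta(h)$,
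\[
F_1=aA_1,\quad F_2=bA_2,\quad G_1=(\nu_n+\tfrac{a^2}4)A_1,\quad G_2=(\nu_n+\tfrac{b^2}4)A_2 .
\]
The multipliers annihilate the constants. By \eqref{phi}, the integrand in Lemma \ref{twopoint} is thus
\[
d_n\la A_1,(I-P_r)A_2\ra+O(\delta(h))=-d_n\la A_1,P_rA_2\ra+O(\delta(h)),
\]
where the implied constant is independent of $n$, $r$ and $h$. Hence
\[
d\,\limsup_n\E\int_0^T\la A_1,P_rA_2\ra\,dt\le C\delta(h)+C_hr^{1/4}.
\]
Since $A_1\ge1_{\{\omega^n\ge\xi\}}$ and $A_2\ge1_{\{\omega^n\le\eta\}}$, we obtain \eqref{quadrant} by letting $r\to0$ and then $h\to0$.

Now let $(\xi',\eta')\notin Z$, say with $\xi'>\eta'$. A continuous real function of constant modulus on an interval is constant. So there are $\xi'>\xi>\eta>\eta'$ to which \eqref{quadrant} applies. Every point outside $Z$ thus has a neighbourhood $U$ with $\lim_r\limsup_n\pi_{n,r}(U)=0$. For any $\delta,R>0$, finitely many of these cover the compact set $\{\Theta\ge\delta\}\cap[-R,R]^2$. The bound on second moments controls the integral outside $[-R,R]^2$, and the lemma follows.
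\end{proof}

\begin{proposition}\label{weakcont}
Suppose that copies of the $\omega^n$, defined on one probability space, converge a.s.\ to $\omega$ in $C([0,T];H^{-1})$. Then $\omega$ satisfies \eqref{kappa}, and for every $\phi\in C^\infty(\T^2)$
\[
\la g^{\ell_n}(\omega^n),\phi\ra\to\la g(\omega),\phi\ra\quad\text{in }L^1(\Omega\times(0,T)).
\]
Under \emph{(ND)}, $\omega^n\to\omega$ in $L^2(\Omega\times(0,T)\times\T^2)$.
\end{proposition}

\begin{proof}
Let $F=g^\ell$ with $\ell<\infty$, and set
\[
\Theta(\xi,\eta)=\Big|\int_\xi^\eta\max_{c\text{ between }\xi\text{ and }z}|F'(c)-F'(\xi)|\,dz\Big| .
\]
This function satisfies the hypotheses of Lemma \ref{osc}. It is convex in $\eta$ and dominates $|F(\eta)-F(\xi)-F'(\xi)(\eta-\xi)|$. Expand $F$ at $\xi=\omega^n(x)$. The affine part commutes with $P_r$, so Jensen's inequality gives
\[
|P_rF(\omega^n)-F(P_r\omega^n)|(x)\le2\int p_r(x-y)\,\Theta(\omega^n(x),\omega^n(y))\,dy .
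\]
For fixed $r$, $F(P_r\omega^n)\to F(P_r\omega)$ in $L^2(\Omega\times(0,T)\times\T^2)$. Also
\[
|\la F(\omega^n)-P_rF(\omega^n),\phi\ra|\le C_\ell\|\phi-P_r\phi\| .
\]
Letting $n\to\infty$ and then $r\to0$, Lemma \ref{osc} yields $\la g^\ell(\omega^n),\phi\ra\to\la g^\ell(\omega),\phi\ra$ in $L^1(\Omega\times(0,T))$.

In particular, $g^\ell(\omega^n)\to g^\ell(\omega)$ weakly in $L^2$. By lower semicontinuity, $\E\int_0^T\|g^{\ell'}(\omega)-g^\ell(\omega)\|_1dt\le\kappa(\ell)$ for $\ell<\ell'<\infty$. Monotone convergence gives \eqref{kappa} for $\omega$. The truncation can now be removed, which proves the first convergence.

Under (ND) we may take $\Theta=|\xi-\eta|$. This gives
\[
\lim_{r\to0}\limsup_n\E\int_0^T\|\omega^n-P_r\omega^n\|_1dt=0,
\]
hence convergence in $L^1$. By \eqref{tau} the functions $|\omega^n|^2$ are uniformly integrable, so the convergence holds in $L^2$.
\end{proof}

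\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{existence}]
Suppose first that $\nu>0$ and that $f'$ is bounded. By \cite[Theorem 2]{FLL}, there is a weak solution of \eqref{ito} which is a.s.\ bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ by a deterministic constant. It satisfies $d\omega=\dv H\,dt+\sum_kh_k\,dW^k$, with $H$ and $(h_k)_k$ square integrable. For such processes, It\^o's formula holds for $\la S(\omega),\phi\ra$ whenever $S\in C^2$ has bounded second derivative \cite[Proposition A.1]{DHV}. By \eqref{cov}, $\frac12\sum_kh_k^2=g'(\omega)|\nabla\omega|^2$, so the It\^o term cancels the dissipation due to $\Delta g(\omega)$. We get equality in \eqref{entropy}, and $S=\xi^2$ gives $\|\omega_t\|\le\|\omega_0\|$.

In general, let $\omega^n$ be such a solution for $f^n$, with $\nu_n=\nu$ if $\nu>0$ and $\nu_n=1/n$ otherwise. By Lemma \ref{tight} and Skorokhod's theorem, we may assume along a subsequence that $\omega^n\to\omega$ in $C([0,T];H^{-1})$ and $W^{n,k}\to W^k$ uniformly, almost surely. The $W^k$ are independent Brownian motions for the augmented filtration of $(\omega,W)$.

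By Proposition \ref{weakcont}, $\omega^n\to\omega$ in $L^2(\Omega\times(0,T)\times\T^2)$. If $S'$ is bounded, then \eqref{fg} and \eqref{kappa} give
\begin{align*}
g^n_S(\omega^n)&\to g_S(\omega)\quad\text{in }L^1(\Omega\times(0,T);L^1),\\
f^n_S(\omega^n)&\to f_S(\omega)\quad\text{in }L^2(\Omega\times(0,T);L^1).
\end{align*}
The stochastic integrands therefore converge in probability in $L^2(0,T;\ell^2)$. Together with the convergence of the Brownian motions, this implies that the stochastic integrals converge uniformly in time, in probability \cite[Lemma 2.1]{DGT}.

We can thus pass to the limit in the weak formulation and in the left-hand side of \eqref{entropy}. If $\nu>0$, the $\omega^n$ are bounded in $L^2(0,T;H^1)$. The right-hand side of \eqref{entropy} is then lower semicontinuous, because $S''(\omega)|\nabla\omega|^2=|\nabla\beta(\omega)|^2$ with $\beta'=\sqrt{S''}$.
\end{proof}

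\section{Scaling limit}\label{limit}

\subsection{Uniqueness for the limit equation}

\begin{lemma}\label{unique}
Under \emph{(U)}, equation \eqref{smag} has at most one admissible solution $\bo$. It satisfies $\int_0^T(\nu\|\nabla\bo\|^2+\|\nabla f(\bo)\|^2)\,dt<\infty$. If $|\bo|\le L$, this integral is bounded in terms of $L$ and $T$ only.
\end{lemma}

\begin{proof}
\emph{Step 1: stability.} Let $\omega,\omega'$ be admissible solutions, possibly with different initial data, and let $u,u'$ be their velocities. Put $w=\omega-\omega'$, $v=K[w]$ and $\psi=\lambda^{-1}w$. Then
\[
\tfrac12\tfrac d{dt}\|P_rw\|_{-1}^2+\la\nu w+g(\omega)-g(\omega'),P_{2r}w\ra=\la\omega u-\omega'u',\nabla P_{2r}\psi\ra .
\]
Integrate over $(s,t)$ with $s>0$, and let $r\to0$. The terms $\iint p_{2r}(x-y)g(\omega(x))\omega'(y)\,dxdy$, and the three similar ones, converge to their diagonal values. This is clear after truncating both functions at height $R$. The truncation error is small uniformly in $r$, by admissibility and the bound $|g(\xi)\eta|\le zg^*(z)$, where $z=\max(|\xi|,|\eta|)$.

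Since $v\cdot\nabla\psi=0$, an integration by parts gives
\begin{equation}\label{B}
\la\omega u-\omega'u',\nabla\psi\ra=\la w,u'\cdot\nabla\psi\ra=\int\nabla u':\nabla\psi\otimes\nabla\psi\,dx .
\end{equation}
Letting $s\to0$ we obtain
\begin{multline}\label{stab}
\tfrac12\|w_t\|_{-1}^2+\int_0^t\big(\nu\|w\|^2+\la g(\omega)-g(\omega'),w\ra\big)ds\\
\le\tfrac12\|w_0\|_{-1}^2+\int_0^t\la|\nabla u'|,|v|^2\ra\,ds .
\end{multline}

\emph{Step 2: regularity.} We can choose $M\ge0$ and $c>0$ such that $\omega^\sharp=\omega-T_M\omega$ satisfies
\[
\nu\|\delta_z\omega\|^2+\la\delta_zg(\omega),\delta_z\omega\ra\ge c\|\delta_z\omega^\sharp\|^2,\qquad\delta_zh:=h(\cdot+z)-h .
\]
Under (Ua) take $M=0$, and under (Uc) take $M$ large. If $|\omega|\le L$, as happens under (Ub) with $\nu=0$, take $M=L$, so that $\omega^\sharp=0$.

Apply \eqref{stab} to $\omega(\cdot+z)$ and $\omega$. We have $\|\delta_z\omega_0\|_{-1}\le|z|\|\omega_0\|$. Splitting $u=K[T_M\omega]+K[\omega^\sharp]$ and using \eqref{std},
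\[
\la|\nabla u|,|\delta_zu|^2\ra\le C\|\omega\|\,\|\delta_zu\|_4^2\le C\|\omega\|\big(M^2|z|^2+|z|\,\|\omega\|\,\|\delta_z\omega^\sharp\|\big).
\]
The last term is absorbed by Young's inequality, and we find
\[
\int_0^T\big(\nu\|\delta_z\omega\|^2+\la\delta_zg(\omega),\delta_z\omega\ra\big)dt\le C|z|^2 .
\]
Since $|\delta_zf(\omega)|^2\le4\,\delta_zg(\omega)\,\delta_z\omega$, this proves the stated bounds. It also gives $\nabla\omega^\sharp\in L^2(0,T;L^2)$.

\emph{Step 3: Yudovich's argument} \cite{Yud}. For $p\ge2$, \eqref{std} and H\"older's inequality give
\begin{equation}\label{yud}
\begin{gathered}
\|\nabla u\|_p\le C\big(pM+\sqrt p\,\|\nabla\omega^\sharp\|\big),\\
\la|\nabla u|,|v|^2\ra\le\|\nabla u\|_p\,\|v\|^{2-4/p}\,\|v\|_4^{4/p}.
\end{gathered}
\end{equation}
The same holds for $u'$, and $\|v\|_4$ is bounded. If $w_0=0$, then \eqref{stab} shows that $y=\|w\|_{-1}^2$ satisfies $y(t)\le p\int_0^tb\,y^{1-2/p}ds$, with $b\in L^2(0,T)$ independent of $p$. Hence $y(t)\le(2\int_0^tb)^{p/2}$. Letting $p\to\infty$, we get $y=0$ as long as $\int_0^tb<1/2$. Finitely many repetitions cover $[0,T]$.
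\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the limit equation.} Tightness is Lemma \ref{tight}. Along a subsequence converging in law, choose copies of $\omega^N$ which converge a.s.\ in $C([0,T];H^{-1})$ to some $\omega$. Under (ND), Proposition \ref{weakcont} gives the first assertion of (iii).

For every Lipschitz function $F$ and smooth $\phi$ we have
\begin{equation}\label{vanish}
\E\int_0^T\sum_k(\theta^N_k)^2\la F(\omega^N),\sigma_k\cdot\nabla\phi\ra^2\,dt\to0 .
\end{equation}
If $\|\theta^N\|_{\ell^\infty}\to0$, this follows from Bessel's inequality. Under the other assumption, strong convergence lets us replace $\omega^N$ by $\omega$. Then \eqref{vanish} follows from Bessel's inequality and dominated convergence, since $\theta^N_k\to0$ for each $k$.

By \eqref{fg} and \eqref{kappa}, \eqref{vanish} also holds for $F=f$. So the martingale in the weak formulation tends to zero, uniformly in time, in $L^2(\Omega)$. The term containing $g$ converges by Proposition \ref{weakcont}. The transport term converges because $\omega^N_t\to\omega_t$ weakly and $u^N_t\to u_t$ strongly in $L^2$. Using a countable dense family of test functions, we obtain (i).

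\emph{Step 2: admissibility.} The bounds \eqref{tau} and the bound of Lemma \ref{bounded} pass to the limit. So $\omega$ is a.s.\ admissible under (Ua) or (Ub). Under (Uc), it suffices to prove that $\E\int_0^T\la g(\omega),\omega\ra dt<\infty$.

For $R>1$ take $S\in\mathcal S$ with $S(0)=0$, $1_{[1,R]}\le S'\le1_{[0,R+1]}$ and $\int|S''|=2$. Then $\cN(S)\le2\|\omega_0\|$. Apply Lemma \ref{twopoint} to $\omega^N$, with $S_1=S_2=S$ and $\varphi=e^{-2r\lambda}/\lambda$, and drop the indices from $A_i,F_i,G_i$. The term containing $\M$ tends to zero as $N\to\infty$, by \eqref{bracket}, \eqref{vanish} and the rapid decay of $\varphi$. Also $\E\int_0^T\la G\ra\la A\ra dt\le C$ by Lemma \ref{tails}. Thus
\[
\limsup_N\E\int_0^T\la P_rG,P_rA\ra\,dt\le C,
\]
with $C$ independent of $r$ and $R$. Moreover $A,G\ge0$ and
\begin{align*}
(P_r\omega^N-1)_+&\le P_rA+P_r(\omega^N-R)_+,\\
(P_rg(\omega^N)-g(1))_+&\le P_rG+P_r(g(\omega^N)-g(R))_+ .
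\end{align*}
As $P_r$ maps $L^2$ into $L^\infty$, \eqref{tau} and Lemma \ref{tails} show that for large $R$
\[
\limsup_N\E\int_0^T\big\la(P_rg(\omega^N)-g(1))_+,(P_r\omega^N-1)_+\big\ra\,dt\le C+C_r\tau_{R-1}.
\]
By Proposition \ref{weakcont}, the two factors converge in measure on $\Omega\times(0,T)\times\T^2$. Let $R\to\infty$, and use Fatou's lemma, first as $N\to\infty$ and then as $r\to0$. This gives
\[
\E\int_0^T\la(g(\omega)-g(1))_+,(\omega-1)_+\ra\,dt\le C .
\]
Negative values are treated in the same way. Since $g(\omega)$ and $\omega$ are integrable, the claim follows.

\emph{Step 3: conclusion.} By Lemma \ref{unique}, $\omega$ is a.s.\ equal to the unique admissible solution $\bo$. Such a solution exists, since Theorem \ref{existence} provides a sequence $\omega^N$ with $\nu_N=\nu+1/N$. The limit does not depend on the subsequence and $\|\omega^N_t\|\le\|\omega_0\|$, so (ii) and the rest of (iii) follow.

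Let $\nu>0$. The convergence in $L^2(0,T;H^s)$ follows from (iii) by interpolation with the $L^2(0,T;H^1)$ bound in \eqref{casimir}. Next, $\bo\in L^2(0,T;H^1)$ is bounded away from $t=0$. Hence $\partial_t\bo\in L^2(t_0,T;H^{-1})$ for all $t_0>0$, and $\bo\in C((0,T];L^2)$. Continuity at $0$ follows from $\|\bo_t\|\le\|\omega_0\|$.

Extend $\omega^N$ and $\bo$ by $\omega_0$ to negative times. By \eqref{casimir}, for every $h>0$,
\[
\|\omega^N_t-\bo_t\|^2\le\frac1h\int_{t-h}^t\|\omega^N_s\|^2ds-\|\bo_t\|^2-2\la\omega^N_t-\bo_t,\bo_t\ra .
\]
The last term tends to zero uniformly in $t$, in mean, by (ii) and the compactness of $\{\bo_t\}$ in $L^2$. Letting $N\to\infty$ with (iii), and then $h\to0$, proves (iv).
\end{proof}

\begin{remark}
Let $\nu_N=\nu>0$ and $|f'|\lesssim1+|\xi|$, as in \cite{FLL}. Then (i)--(iii) hold for all the weak solutions considered there, whether or not they satisfy \eqref{entropy}. Indeed, they are uniformly bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$, hence in $L^4((0,T)\times\T^2)$. This gives directly \eqref{kappa}, Lemma \ref{osc}, the uniform integrability of $|\omega^N|^2$ and the admissibility of the limit, which is all that was used.
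\end{remark}

\section{Rates of convergence}\label{rates}

Put $w=\omega-\bo$, $v=K[w]$, $\psi=\lambda^{-1}w$ and $\eps=\eps(\theta)$. Under the assumptions of Theorems \ref{rate} and \ref{rate0}, both solutions are bounded by deterministic constants on $[s,T]$ for each $s>0$. For bounded data this also holds with $s=0$. On such intervals we can sum It\^o's formula over the Fourier modes. Using \eqref{B}, we get
\begin{multline}\label{energy}
d\|w\|_{-1}^2+2\big(\nu\|w\|^2+\la g(\omega)-g(\bo),w\ra\big)dt\\
=\big(2B+\Q(f(\omega))\big)dt+2\sum_k\theta_k\la f(\omega),\sigma_k\cdot\nabla\psi\ra\,dW^k,
\end{multline}
where $|B|\le\la|\nabla\bu|,|v|^2\ra\le C\|\omega_0\|\,\|w\|_{-1}\|w\|$.

\subsection{Arbitrary noise}

\begin{proof}[Proof of Theorem \ref{rate}]
(i) By \eqref{m} and by \eqref{casimir} with $S=\Psi$,
\[
\int_0^T\Q(f(\omega))\,dt\le\eps^2\int_0^T\|\nabla f(\omega)\|^2dt\le\frac{4\eps^2}\nu\|\Psi(\omega_0)\|_1 .
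\]
The martingale in \eqref{energy} has quadratic variation density at most $4\|w\|_{-1}^2\Q(f(\omega))$. So \eqref{energy} can be integrated from time $0$. The term containing $g$ is nonnegative, and $2|B|\le\nu\|w\|^2+C\nu^{-1}\|\omega_0\|^2\|w\|_{-1}^2$. The Burkholder--Davis--Gundy and Young inequalities give
\[
\E\sup_{[0,t]}\|w\|_{-1}^2+\nu\E\int_0^t\|w\|^2\le\frac{C\|\omega_0\|^2}\nu\int_0^t\E\|w\|_{-1}^2+C\,\E\int_0^T\Q(f(\omega)),
\]
and Gronwall's lemma concludes.

(ii) As $t\to0$, $\bo_t\to\omega_0$ in $L^2$, so $f(\bo_t)\to f(\omega_0)$ in measure. Hence $f(\bo_t)$ is not constant for small $t$. Fix $s\in(0,T/2)$ such that
\[
c_1=\int_s^{T/2}\|f(\bo)-\la f(\bo)\ra\|^2dt>0 .
\]
Let $X=\E\int_0^T\|w\|^2dt$. On $[s,T]$ the solutions take values in a fixed interval, on which $f$ and $g$ are Lipschitz. Integrate \eqref{energy} over $(s,t)$, take expectations, and average over $t\in(T/2,T)$. With \eqref{m}, this gives
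\[
\frac{\eps^2}8\,\E\int_s^{T/2}\|f(\omega)-\la f(\omega)\ra\|^2dt\le\E\int_s^{T/2}\Q(f(\omega))\,dt\le CX .
\]
The expectation on the left is at least $c_1/2-CX$. Since $\eps\le1$, we conclude that $c_1\eps^2\le CX$.
\end{proof}

\subsection{Uniformity in the viscosity}

Without viscosity, the term $\Q(f(\omega))$ in \eqref{energy} has to be absorbed by the term containing $g$. This is possible because $m$ is essentially bounded by $1/2$, and because of the identity
\begin{align*}
D(\xi,\eta)&:=4(g(\xi)-g(\eta))(\xi-\eta)-(f(\xi)-f(\eta))^2\\
&=\frac12\int_\eta^\xi\!\!\int_\eta^\xi(f'(z)-f'(z'))^2\,dz\,dz' .
\end{align*}

\begin{proof}[Proof of Theorem \ref{rate0}]
\emph{Step 1: the multiplier.} Clearly $\eps\le1/N$. We claim that
\begin{equation}\label{half}
m(j)\le\tfrac12+C/N\qquad\text{for all }j .
\end{equation}
Write $m(j)=\sum_k\theta_k^2\,\chi_j(k)$, where $\chi_j(k)$ is the squared sine of the angle between $k$ and $j+k$. In complex notation,
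\[
2\chi_j(k)=1-\operatorname{Re}\frac{1+z}{1+\bar z},\qquad z=j/k .
\]
Expanding in a geometric series, the mean of $(1+z)/(1+\bar z)$ over a circle centred at $0$ is $(1-|z|^2)_+$. Hence
\[
\int_{N\le|k|\le2N}|k|^{-2\gamma}\big(\chi_j(k)-\tfrac12\big)\,dk\le0 .
\]
On the unit square centred at a lattice point $k$ of the annulus, $(|k|/N)^{-2\gamma}(\chi_j-\frac12)$ oscillates by at most $C/N+C/(1+|j+k|)$. These bounds sum to $O(N)$, uniformly in $j$. Only $O(N)$ squares meet the boundary of the annulus, and $c_N^2N^{-2\gamma}\le CN^{-2}$. Comparing the sum with the integral proves \eqref{half}.

\emph{Step 2: the function $D$.} Let $\beta(\xi)=|\xi|^{-1/4}\xi$. Both $D(\xi,\eta)$ and $|\beta(\xi)-\beta(\eta)|^4$ are homogeneous of degree $3$. On $\{|\xi|+|\eta|=1\}$ both are positive off the diagonal, and vanish to order exactly $4$ on it. So they are comparable. It follows that
\begin{equation}\label{D}
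D(\xi,\eta)\le C_1\big(D(\xi,z)+D(\eta,z)\big)
\end{equation}
for all $\xi,\eta,z$, and that $|\xi-\eta|^4\le CD(\xi,\eta)$ on $[-L,L]^2$.

\emph{Step 3: the error.} Set $\overline f=f(\bo)$, $h=f(\omega)-\overline f$ and
\[
y=\E\|w\|_{-1}^2,\qquad\mathcal D=\E\la D(\omega,\bo)\ra,\qquad\mathcal B=\E\la|\nabla\bu|,|v|^2\ra .
\]
By Step 2, $\E\|w\|_4^4\le C\mathcal D$ and $\E\|h\|^2\le C\mathcal D^{1/2}$. By the definition of $D$,
\[
2\E\la g(\omega)-g(\bo),w\ra=\tfrac12\E\|h\|^2+\tfrac12\mathcal D .
\]
Expand the quadratic form $\Q(h+\overline f)$, recalling that $\overline f$ is deterministic. By \eqref{m} and \eqref{half},
\[
\E\Q(f(\omega))\le\Big(\frac12+\frac CN\Big)\E\|h\|^2+\frac2N\|\E h\|\,\|\nabla\overline f\|+\frac1{N^2}\|\nabla\overline f\|^2 .
\]
Thus \eqref{energy} gives, for every $\alpha>0$,
\begin{equation}\label{first}
y'+\tfrac14\mathcal D\le2\mathcal B+\tfrac\alpha2\|\E h\|^2+C_\alpha N^{-2}(1+\|\nabla\overline f\|^2).
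\end{equation}

\emph{Step 4: the mean error.} Let $\overline y=\|\E w\|_{-1}^2$. Taking expectations in the equation for $w$ and testing with $\E\psi$,
\[
\tfrac12\overline y{}'+\la\E(g(\omega)-g(\bo)),\E w\ra\le\la\bu\,\E w+\bo\,\E v+\E(wv),\nabla\E\psi\ra .
\]
Let $\omega'$ be an independent copy of $\omega$. Expanding $D(\omega,\omega')$ and using \eqref{D}, we have at each point
\begin{align*}
4\,\E(g(\omega)-g(\bo))\,\E w-(\E h)^2&=\E D(\omega,\bo)-\tfrac12\E D(\omega,\omega')\\
&\ge-C_1\E D(\omega,\bo).
\end{align*}
Of the three transport terms, the first is at most $\mathcal B$, by \eqref{B} and Jensen's inequality. The second vanishes. For the third, note that $wv^\perp=\pm(\dv(v\otimes v)-\frac12\nabla|v|^2)$, and recall the Gagliardo--Nirenberg inequality $\|v\|_{8/3}\le C\|v\|^{5/6}\|w\|_4^{1/6}$. Since $y$ is bounded, the third term is at most
\[
C\la|\nabla^2\E\psi|,\E|v|^2\ra\le C\|\E w\|_4\,\E\|v\|_{8/3}^2\le C\mathcal D^{1/3}y^{5/6}\le\mathcal D+Cy .
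\]
Altogether, with a constant $C_2\ge1$,
\begin{equation}\label{second}
\overline y{}'+\tfrac12\|\E h\|^2\le C_2\mathcal D+2\mathcal B+Cy .
\end{equation}
Choose $\alpha=1/(8C_2)$ and let $Y=y+\alpha\overline y+N^{-2}$. By \eqref{first} and \eqref{second},
\begin{equation}\label{Y}
Y'+\tfrac18\mathcal D\le C\mathcal B+C(1+\|\nabla\overline f\|^2)Y,\qquad Y(0)=N^{-2}.
\end{equation}

\emph{Step 5: the upper bound.} For any $M>0$, $\bo-T_M\bo$ is a Lipschitz function of $\overline f$, with constant $CM^{-1/2}$. Use \eqref{yud} with $p=2+\log N$ and $M=p^{-1/3}$. Since $Y\ge N^{-2}$, we have $Y^{-2/p}\le e^4$, and therefore
\[
\mathcal B\le Cp^{2/3}(1+\|\nabla\overline f\|)\,Y^{1-2/p}\le Cp^{2/3}(1+\|\nabla\overline f\|)\,Y .
\]
By Lemma \ref{unique}, $\int_0^T\|\nabla\overline f\|^2dt\le C$ uniformly in $\nu$. Gronwall's lemma applied to \eqref{Y} bounds $\sup_tY+\int_0^T\mathcal D\,dt$ by $CN^{-2}e^{Cp^{2/3}}$, as required.

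\emph{Step 6: the lower bound.} Let $\omega_0=\cos(2\pi Nx_1)$. Test the equation with $\omega_0$ and use $\|\omega_t\|\le\|\omega_0\|$. This gives
\[
\E\|\omega_t-\omega_0\|^2\le2\E\la\omega_0-\omega_t,\omega_0\ra\le CN^2t,
\]
and the same bound holds for $\bo$. For $j=(N,0)$ we have $|j+k|\le3N$ on the support of $\theta$, so $m(j)\ge1/18$. The $j$-th Fourier coefficient of $f(\omega_0)$ is $\la f(\omega_0),\omega_0\ra$, a positive number independent of $N$. Hence $\E\Q(f(\omega_t))\ge c-CN^2t$. The other drift terms in \eqref{energy} are $O(\|w\|^2)$, so
\[
\E\|w_t\|_{-1}^2\ge ct-CN^2t^2 .
\]
It remains to take $t=c'N^{-2}$ with $c'$ small.
\end{proof}

\end{document}
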